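\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}

\title{A short proof of the sharp biradial restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kinoshita, Lee, Oliveira e Silva and
Shiraki describing all strong-type Fourier restriction estimates on $\Sp^{d-1}$
for $O(d-k)\times O(k)$-invariant functions, $2\leq k\leq d-2$. One unweighted
bound for extension from a circular arc to a rectangle gives the entire critical
segment after a dyadic summation. The biradial Stein--Tomas inequality is
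obtained as a special case. The remaining estimates and the necessary conditions
are proved as well.
\end{abstract}
\maketitle

\section{Introduction}
Rotational invariance limits how far a function on the sphere can concentrate,
and so it improves restriction estimates. For rotations acting separately on two
blocks of variables, the exact improvement was recently determined by Kinoshita,
Lee, Oliveira e Silva and Shiraki \cite{KLOS}, who completed work of Mandel and
Oliveira e Silva \cite{MO}. This note gives a simpler proof of the complete
result that relies on no estimate from either paper.

Call a function of $(y,z)\in\R^{d-k}\times\R^k$ \emph{biradial} if it depends
only on $|y|$ and $|z|$, that is, if $G_k:=O(d-k)\times O(k)$ leaves it
unchanged. The question is for which exponents
\begin{equation}\label{e:restriction}
 \|\widehat f\|_{L^{p'}(\Sp^{d-1})}\leq C\|f\|_{L^{q'}(\R^d)}
\end{equation}
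is valid on this class.

\begin{theorem}[\cite{KLOS,MO}]\label{t:main}
Fix $d\geq4$ and $2\leq k\leq d-2$, and put $m:=\min\{k,d-k\}$. The exponents
$p,q\in[1,\infty]$ for which \eqref{e:restriction} holds for all biradial
Schwartz functions are exactly those in the following three ranges:
\begin{align*}
\mathrm{(i)}\quad&\frac1q<\frac{m-1}{2m},
 &\frac1p+\frac1q&\leq1;\\[2pt]
\mathrm{(ii)}\quad&\frac1q=\frac{m-1}{2m},
 &\frac1p+\frac1q&<1;\\[2pt]
\mathrm{(iii)}\quad&\frac{m-1}{2m}<\frac1q<\frac{d-1}{2d},
 &\frac{d-m}{p}+\frac{d+m}{q}&\leq d-1.
\end{align*}
\end{theorem}

The main difficulty is the \emph{critical segment}, where equality holds in
(iii). Its point with $p=2$ is the biradial Stein--Tomas inequality of
\cite{MO}. That paper also proves necessity, and it reaches all admissible
exponents with larger $q$ by interpolation in Lorentz and mixed Lorentz spaces.
The rest of the segment is due to \cite{KLOS}. There the product of two Bessel
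functions is expanded into four types of terms, which are estimated separately
near one end of the segment by means of the planar restriction theorem, the
Stein--Weiss inequality and interpolation with change of weights. The outcome is
then interpolated with the inequality of \cite{MO}.

The present proof treats every point of the segment in the same way. We cut the
sphere into dyadic bands and $\R^d$ into products of dyadic annuli. On each piece
the Bessel functions are exponentials times slowly varying amplitudes, and one
integration by parts removes the amplitudes. No remainder terms arise. What is
left is extension from a circular arc to a rectangle. Plancherel's theorem
applies to it in either variable, and the better of the two bounds makes the
pieces summable. Besides textbook facts, the only input is the
Fefferman--Zygmund restriction theorem for the circle \cite{Fefferman,Zygmund},
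which \cite{KLOS} also uses.

The closest precedent for the method is Shao's treatment of cylindrically
symmetric data on the paraboloid \cite[Theorem~2.1 and Corollary~2.3]{Shao}. He
decomposes dyadically in frequency and in the radial variable, interpolates an
$L^2$ bound with the planar estimate, and sums by Schur's test. We adapt this
scheme to two radial variables. The reduction to an arc comes from \cite{MO}, and
interpolation between $L^2$ and the planar estimate is also central to
\cite{KLOS}. For much finer planar results than we need, see Mandel
\cite{Mandel} on product weights and Bulj and Shiraki \cite{BS} on strips. The
devices used to handle the amplitudes are classical.

Section~\ref{s:reductions} contains the reductions and two lemmas.
Section~\ref{s:band} proves the critical estimates, Section~\ref{s:sufficient}
deduces sufficiency, and Section~\ref{s:necessary} proves necessity.

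\subsection*{Notation}
Throughout, $n:=d-k$, $\sigma$ is surface measure on a sphere, $p'$ is the
exponent conjugate to $p$, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$.
The constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend only on the
dimensions and the exponents. We abbreviate $\|g\|_{L^p(\Sp^{d-1})}$ to
$\|g\|_p$.

\section{Reductions}\label{s:reductions}
Put $\cE g(x):=\int_{\Sp^{d-1}}e^{ix\cdot\omega}g(\omega)\dd\sigma(\omega)$, so
that $\int\widehat f\,\overline g\dd\sigma=\int f\,\overline{\cE g}\dd x$. If
$f$ and $g$ are biradial, then so are $\widehat f$ and $\cE g$. Lebesgue norms of
biradial functions can be computed with biradial test functions, because
averaging a test function over $G_k$ preserves the pairing and does not increase
its norm. Hence \eqref{e:restriction} for biradial $f$ is equivalent to
\begin{equation}\label{e:extension}
 \|\cE g\|_{L^q(\R^d)}\lesssim\|g\|_p
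 \qquad\text{for all biradial }g\in L^p(\Sp^{d-1}).
\end{equation}

We describe exponents by the coordinates
\[
 u:=1-\frac1p-\frac1q,\qquad v:=\frac1p-\frac1q.
\]
Since $u+v=1-\frac2q$ and $du+mv=d-\frac{d-m}p-\frac{d+m}q$, the three ranges in
Theorem~\ref{t:main} are
\begin{equation}\label{e:ranges}
\begin{aligned}
\mathrm{(i)}\quad&u+v>\tfrac1m,&\quad u&\geq0;\\
\mathrm{(ii)}\quad&u+v=\tfrac1m,&\quad u&>0;\\
\mathrm{(iii)}\quad&\tfrac1d<u+v<\tfrac1m,&\quad du+mv&\geq1.
\end{aligned}
\end{equation}
Cases (ii) and (iii) will both follow from the next statement.

\begin{theorem}\label{t:key}
Estimate \eqref{e:extension} holds whenever
\begin{equation}\label{e:hyp}
 u>0,\qquad v>0,\qquad (d-1)u+v<1\leq du+mv.
\end{equation}
\end{theorem}
Note that \eqref{e:hyp} implies $1<p<q<\infty$.

\subsection{Polar coordinates and localization}
For $\ell\geq2$ and $t>0$, let
\[
 \Phi_\ell(t):=\int_{\Sp^{\ell-1}}\cos(t\omega_1)\dd\sigma(\omega)
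 =(2\pi)^{\frac\ell2}t^{1-\frac\ell2}J_{\frac\ell2-1}(t).
\]
Thus $\Phi_\ell(|x|)$ is the Fourier transform of surface measure on
$\Sp^{\ell-1}$. We use two standard facts about Bessel functions
\cite[Appendix~B]{Grafakos}: the identity
$\Phi_\ell'(t)=-\frac t{2\pi}\Phi_{\ell+2}(t)$, and the expansion
\begin{equation}\label{e:asymptotics}
 \Phi_\ell(t)=c_\ell\,t^{-\frac{\ell-1}2}
 \Big(\cos\big(t-\tfrac{(\ell-1)\pi}4\big)+O(t^{-1})\Big)
 \qquad(t\to\infty),
\end{equation}
where $c_\ell>0$. Together they give
\begin{equation}\label{e:decay}
 |\Phi_\ell(t)|+|\Phi_\ell'(t)|\lesssim(1+t)^{-\frac{\ell-1}2},\qquad t>0.
\end{equation}

Parametrize $\Sp^{d-1}$ by $(\eta\cos\phi,\zeta\sin\phi)$, with
$\eta\in\Sp^{n-1}$, $\zeta\in\Sp^{k-1}$ and $0<\phi<\pi/2$. In these coordinates
surface measure is $\mu(\phi)\dd\phi\dd\sigma(\eta)\dd\sigma(\zeta)$, where
\[
 \mu(\phi):=(\cos\phi)^{n-1}(\sin\phi)^{k-1}.
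\]
We regard a biradial $g$ as a function of $\phi$. Integrating in $\eta$ and
$\zeta$ gives
\begin{equation}\label{e:formula}
 \cE g(y,z)=\int_0^{\frac\pi2}g(\phi)\,\Phi_n(|y|\cos\phi)\,
 \Phi_k(|z|\sin\phi)\,\mu(\phi)\dd\phi.
\end{equation}
Exchanging the two blocks turns $\phi$ into $\pi/2-\phi$ and leaves $d$ and $m$
unchanged. As we assume no order between $n$ and $k$, it suffices to prove
\eqref{e:extension} when
\begin{equation}\label{e:support}
 g(\phi)=0\quad\text{for }\phi>\pi/4.
\end{equation}
For $0<\delta\leq\pi/4$, put $I_\delta:=(\delta/2,\delta]$. On this interval
$\cos\phi\sim1$ and $\sin\phi\sim\delta$.

\subsection{Two lemmas}
The first lemma is an exact splitting of $\Phi_\ell$, obtained by variation of
constants.

\begin{lemma}\label{l:amplitude}
There are smooth functions $a_\ell^\pm$ such that, for $t>0$,
\[
 \Phi_\ell(t)=e^{it}a_\ell^+(t)+e^{-it}a_\ell^-(t),\qquad
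 |a_\ell^\pm(t)|+t\,|(a_\ell^\pm)'(t)|\lesssim(1+t)^{-\frac{\ell-1}2}.
\]
\end{lemma}
\begin{proof}
Take $a_\ell^\pm:=\frac12e^{\mp it}(\Phi_\ell\mp i\Phi_\ell')$, for which the
identity is clear. Since $\Phi_\ell(|x|)$ solves $\Delta w+w=0$ in $\R^\ell$, we
have $t(\Phi_\ell''+\Phi_\ell)=-(\ell-1)\Phi_\ell'$. Therefore
\[
 t\,(a_\ell^\pm)'=\mp\tfrac i2e^{\mp it}\,t(\Phi_\ell''+\Phi_\ell)
 =\pm\tfrac i2(\ell-1)e^{\mp it}\Phi_\ell',
\]
and both bounds follow from \eqref{e:decay}.
\end{proof}

The second lemma concerns the planar operator
\[
 Eh(r_1,r_2):=\int_0^{\frac\pi4}h(\phi)e^{i(r_1\cos\phi+r_2\sin\phi)}\dd\phi.
\]
The restriction theorem for the circle \cite{Zygmund} (also stated in
\cite[Theorem~1]{Mandel}) gives
\begin{equation}\label{e:circle}
 \|Eh\|_{L^t(\R^2)}\lesssim\|h\|_{L^s(0,\frac\pi4)}
 \qquad\text{if }4<t<\infty\text{ and }\frac1s+\frac3t=1.
\end{equation}

\begin{lemma}\label{l:rectangle}
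Suppose that $u$, $v$ and $\kappa:=\frac12(1-2u-v)$ are positive. If $h$ vanishes
outside $I_\delta$, then for all $R_1,R_2>0$,
\[
 \|Eh\|_{L^q([-R_1,R_1]\times[-R_2,R_2])}
 \lesssim\min\{R_1,R_2/\delta\}^\kappa\,\|h\|_{L^p(I_\delta)}.
\]
\end{lemma}
\begin{proof}
Use $\sin\phi$ or $\cos\phi$ as the variable of integration. Plancherel's theorem
then gives, on every vertical or horizontal line respectively,
\[
 \int_\R|Eh|^2\dd r_2=2\pi\int_{I_\delta}\frac{|h|^2}{\cos\phi}\dd\phi,\qquad
 \int_\R|Eh|^2\dd r_1=2\pi\int_{I_\delta}\frac{|h|^2}{\sin\phi}\dd\phi.
\]
So $E$ maps $L^2(I_\delta)$ to $L^2$ of the rectangle with norm
$\lesssim\min\{R_1,R_2/\delta\}^{1/2}$. Take $t=4+2v/u$ in \eqref{e:circle}.
Then $(1-2\kappa)/t=u/2$, and hence
\[
 2\kappa\Big(\frac12,\frac12\Big)+(1-2\kappa)\Big(\frac1s,\frac1t\Big)
 =\Big(\frac{1-u+v}2,\frac{1-u-v}2\Big)=\Big(\frac1p,\frac1q\Big).
\]
The Riesz--Thorin theorem finishes the proof.
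\end{proof}

\section{The contribution of a dyadic band}\label{s:band}
In this section we assume \eqref{e:hyp}. Since $d-1>2$, the exponent $\kappa$ of
Lemma~\ref{l:rectangle} is positive. Let $g_\delta:=g\mathbf 1_{I_\delta}$. The
next proposition says that $\cE g_\delta$ is concentrated where
$|z|\sim1/\delta$.

\begin{proposition}\label{p:band}
For $0<\delta\leq\pi/4$ and $R_2>0$,
\[
 \|\cE g_\delta\|_{L^q(\{R_2/2<|z|\leq R_2\})}\lesssim
 \min\big\{(\delta R_2)^{u},(\delta R_2)^{-v}\big\}^{\frac{k-1}2}\|g_\delta\|_p.
\]
\end{proposition}

We first localize in $y$ as well.

\begin{lemma}\label{l:piece}
Let $A:=\{R_1/2<|y|\leq R_1,\ R_2/2<|z|\leq R_2\}$, where $R_1,R_2>0$. Then
\[
 \|\cE g_\delta\|_{L^q(A)}\lesssim
 \frac{\delta^{(k-1)u}\min\{R_1,R_2/\delta\}^\kappa}
 {(1+R_1)^{\frac{n-1}2(u+v)}(1+\delta R_2)^{\frac{k-1}2(u+v)}}\,\|g_\delta\|_p.
\]
\end{lemma}
\begin{proof}
Write $r=(r_1,r_2)=(|y|,|z|)$, which ranges over
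$D:=(R_1/2,R_1]\times(R_2/2,R_2]$, and put $h:=g_\delta\mu$. By
\eqref{e:formula} and Lemma~\ref{l:amplitude}, $\cE g_\delta$ is the sum, over
the choices of two independent signs, of
\[
 F(r):=\int_{I_\delta}h(\phi)B(r,\phi)e^{i(\pm r_1\cos\phi\pm r_2\sin\phi)}\dd\phi,
 \qquad B(r,\phi):=a_n^\pm(r_1\cos\phi)\,a_k^\pm(r_2\sin\phi).
\]
The logarithmic derivatives of $\cos\phi$ and $\sin\phi$ are $O(1/\delta)$ on
$I_\delta$. Thus Lemma~\ref{l:amplitude} gives, on $D\times I_\delta$,
\[
 |B|+\delta|\partial_\phi B|\lesssim
 W:=(1+R_1)^{-\frac{n-1}2}(1+\delta R_2)^{-\frac{k-1}2}.
\]
Inserting
$B(r,\phi)=B(r,\frac\delta2)+\int_{\delta/2}^\phi\partial_\psi B(r,\psi)\dd\psi$
into $F$ and changing the order of integration, we find
\[
 F(r)=B(r,\tfrac\delta2)\,Eh(\pm r_1,\pm r_2)
 +\int_{I_\delta}\partial_\psi B(r,\psi)\,
 E(h\mathbf 1_{(\psi,\delta]})(\pm r_1,\pm r_2)\dd\psi.
\]
Minkowski's inequality and Lemma~\ref{l:rectangle} now yield
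\[
 \|F\|_{L^q(D)}\lesssim W\min\{R_1,R_2/\delta\}^\kappa\|h\|_{L^p(I_\delta)}.
\]
Since $\mu\sim\delta^{k-1}$ on $I_\delta$, we have
$\|h\|_{L^p(I_\delta)}\sim\delta^{(k-1)(1-\frac1p)}\|g_\delta\|_p$. Passing from
$L^q(D)$ to $L^q(A)$ by polar coordinates costs the factor
\[
 R_1^{\frac{n-1}q}R_2^{\frac{k-1}q}\leq
 (1+R_1)^{\frac{n-1}q}(1+\delta R_2)^{\frac{k-1}q}\delta^{-\frac{k-1}q}.
\]
Multiplying these bounds and using $\frac12-\frac1q=\frac12(u+v)$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:band}]
Put
\[
 \alpha:=\kappa-\tfrac{k-1}2u=\tfrac12\big(1-(k+1)u-v\big).
\]
By \eqref{e:hyp} and $2\leq k\leq d-2$, we have $0<\alpha<\kappa$. Since
$n\geq m$, we also have
\[
 (n-1)(u+v)-2\alpha=du+nv-1\geq0.
\]
The factor $(1+R_1)^{-\frac{n-1}2(u+v)}$ in Lemma~\ref{l:piece} is therefore at
most $R_1^{-\alpha}$. Summing two geometric series gives
\[
 \sum_{R_1\in2^\Z}R_1^{-\alpha}\min\{R_1,R_2/\delta\}^\kappa
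 \lesssim(R_2/\delta)^{\kappa-\alpha}=(R_2/\delta)^{\frac{k-1}2u}.
\]
By the triangle inequality, the norm in the proposition is at most a constant
times
\[
 (\delta R_2)^{\frac{k-1}2u}(1+\delta R_2)^{-\frac{k-1}2(u+v)}\|g_\delta\|_p,
\]
which implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
Assume \eqref{e:support}, and let $\delta_j:=2^{-j}\pi/4$ for $j\geq0$. The
series $\sum_j\cE g_{\delta_j}$ converges uniformly to $\cE g$. With
$\epsilon:=\frac{k-1}2\min\{u,v\}>0$, Proposition~\ref{p:band} gives
\[
 \|\cE g\|_{L^q(\{2^{i-1}<|z|\leq2^i\})}\lesssim
 \sum_{j\geq0}2^{-\epsilon|i-j|}\|g_{\delta_j}\|_p,\qquad i\in\Z.
\]
Take the $\ell^q$ norm in $i$. By Young's inequality on $\Z$, and since $p<q$,
\[
 \|\cE g\|_{L^q(\R^d)}\lesssim\Big(\sum_j\|g_{\delta_j}\|_p^q\Big)^{\frac1q}
 \leq\Big(\sum_j\|g_{\delta_j}\|_p^p\Big)^{\frac1p}=\|g\|_p.\qedhere
\]
\end{proof}

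\section{The sufficient conditions}\label{s:sufficient}
\begin{proposition}\label{p:sufficient}
Estimate \eqref{e:extension} holds in each of the ranges \eqref{e:ranges}.
\end{proposition}
\begin{proof}
Fix $q$, and hence $u+v$. By H\"older's inequality, \eqref{e:extension} persists
when $p$ is increased, that is, when $u$ is increased.

In case (iii) we may therefore assume that $du+mv=1$. Then
\[
 (d-m)u=1-m(u+v)>0,\qquad(d-m)v=d(u+v)-1>0.
\]
Since $m\geq2$, it follows that $(d-1)u+v<du+mv=1$, and Theorem~\ref{t:key}
applies.

In case (ii) we may assume that $u>0$ is small. Then $v=\frac1m-u>0$ and
\[
 (d-1)u+v=\tfrac1m+(d-2)u<1\leq1+(d-m)u=du+mv,
\]
so Theorem~\ref{t:key} applies again.

In case (i) we may assume that $p=q'$ and that \eqref{e:support} holds.
Expressing \eqref{e:formula} in the variable $\xi=\zeta\sin\phi\in\R^k$ gives
\[
 \cE g(y,z)=\int_{|\xi|\leq1/\sqrt2}e^{iz\cdot\xi}\,g(\phi)\,
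 \Phi_n(|y|\cos\phi)(\cos\phi)^{n-2}\dd\xi,\qquad\phi=\arcsin|\xi|.
\]
As $q>2$ and $\cos\phi\sim1$, the Hausdorff--Young inequality and \eqref{e:decay}
imply
\[
 \|\cE g(y,\cdot)\|_{L^q(\R^k)}\lesssim(1+|y|)^{-\frac{n-1}2}\|g\|_{q'}.
\]
The right-hand side belongs to $L^q(\R^n)$ because
$q>\frac{2m}{m-1}\geq\frac{2n}{n-1}$.
\end{proof}

\section{The necessary conditions}\label{s:necessary}
The following result is \cite[Theorem~1.3]{MO}. We include a proof by the two
customary examples, the constant function and a Knapp-type cap.

\begin{proposition}\label{p:necessary}
If \eqref{e:extension} holds, then $(u,v)$ lies in one of the ranges
\eqref{e:ranges}.
\end{proposition}
\begin{proof}
Every pair with $q=\infty$ satisfies (i), so let $q<\infty$. For $g=1$ we have
$\cE g(x)=\Phi_d(|x|)$. By \eqref{e:asymptotics}, this lies in $L^q(\R^d)$ only
if $q>\frac{2d}{d-1}$, that is, $u+v>\frac1d$.

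Next, order the blocks so that $n=m$, and let $g=\mathbf 1_{(0,\delta]}(\phi)$
with $\delta$ small. Then $\|g\|_p\sim\delta^{k/p}$. Put
$t_N:=2\pi N+(m-1)\pi/4$ for integers $N\geq1$. By \eqref{e:asymptotics}, there
is an $N_0$ such that
\[
 \Phi_m(t)\gtrsim N^{-\frac{m-1}2}\qquad\text{if }N\geq N_0\text{ and }|t-t_N|\leq1.
\]
For $N_0\leq N\leq\delta^{-2}/10$, the sets
\[
 U_N:=\{t_N\leq|y|\leq t_N+1,\ |z|\leq1/\delta\}
\]
are disjoint and have measure $\sim N^{m-1}\delta^{-k}$. On them
$|y|\leq\delta^{-2}$, provided $\delta$ is small enough. Hence, for
$(y,z)\in U_N$ and $0<\phi\leq\delta$, we have $|y|(1-\cos\phi)\leq\frac12$ and
so $\big||y|\cos\phi-t_N\big|\leq1$. Moreover $|z|\sin\phi\leq1$, so that
$\Phi_k(|z|\sin\phi)\gtrsim1$. Formula \eqref{e:formula} now shows that
$\cE g\gtrsim\delta^kN^{-(m-1)/2}$ on $U_N$. Thus \eqref{e:extension} forces
\[
 \delta^{ku}\,\Sigma\lesssim1,\qquad
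 \Sigma:=\Big(\sum_{N_0\leq N\leq\delta^{-2}/10}N^{(m-1)(1-\frac q2)}\Big)^{\frac1q}.
\]
The exponent of $N$ equals $-1+\frac q2\big(1-m(u+v)\big)$. Let $\delta\to0$.
If $u+v>\frac1m$, then $\Sigma\sim1$, and so $u\geq0$. If $u+v=\frac1m$, then
$\Sigma\to\infty$, and so $u>0$. If $u+v<\frac1m$, then
$\Sigma\sim\delta^{m(u+v)-1}$, and so
\[
 0\leq ku+m(u+v)-1=du+mv-1.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:main}]
Propositions~\ref{p:sufficient} and~\ref{p:necessary} show that
\eqref{e:extension} holds exactly in the ranges \eqref{e:ranges}. By
Section~\ref{s:reductions}, this is the assertion of the theorem.
\end{proof}

\end{document}
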